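\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-2}
\usepackage{amsthm,bm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bN}{\boldsymbol{N}}

\begin{document}

\title{The Timing Capacity of Event Order in Non-Markovian Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order of random events can tell time more precisely than their counts, and gains of up to a factor of about three were recently found in neuronal recordings. How large can this gain be? We answer this question for records generated by hidden Markov dynamics. At any duration, the precision of every clock without timestamps is at most the mean number of events, plus half the hidden entropy production, plus half the Shannon entropy of the record. For modulated Poisson events and for equilibrium dynamics, the last term can be replaced, up to a subextensive correction, by the logarithmic excess of immediate label recurrences. One pair statistic thus limits order statistics of every range. At equilibrium and at long times, counts supply at most one unit of precision per event, whereas the best sequences with $M$ labels supply $\frac12\ln(M/\ln M)+O(1)$. We prove the upper bound and construct dynamics that attain it up to the additive constant. When the event count has Fano factor $F$, the largest gain over the best count clock is $F[\frac12\ln(M/\ln M)+O(1)]$.
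\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A system that emits random events can serve as a clock \cite{barato2016}. When every transition of a Markov jump process is observed, the kinetic and clock uncertainty relations limit its precision \cite{diterlizzi2019,macieszczak2024,prech2025}, and the order of the transitions adds nothing to their counts \cite{prech2025}. Most experiments resolve only a few kinds of events. The record then has memory, and its order can matter.

Zheng and Lu demonstrated this in neuronal recordings \cite{zheng2026order}. Clocks fitted to the event sequence were more precise than clocks fitted to the counts, by factors of $2.52$ and $3.27$ in two cultures, and most of the improvement came from the recurrence of electrode labels. Their companion Letter \cite{zheng2026kinetic} bounds each clock by the Fisher information of its record. It also gives an equilibrium model with unbounded gain, in which slow rate fluctuations spoil the count clock while the sequence precision stays finite. Both papers ask how dynamics can be designed to put more timing information into event order. Neither limits the sequence information by measurable quantities. What is the most that order can deliver, and why should recurrence be involved?

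Existing uncertainty relations leave these questions open. Bounds in terms of visible activity and entropy production cover linear combinations of counts \cite{pietzonka2024,buschmann2026}, and we show that they cannot be extended to sequences. Narula bounds all sequence estimators for quantum clocks without a Hamiltonian, provided that every jump is recorded \cite{narula2026}. Information terms appear in uncertainty relations for feedback and bipartite systems \cite{potts2019,tanogami2023,honma2026}, where they concern currents and require access to the controlled system. Here the dynamics is hidden, the observer is passive, and the clock is any function of the record.

We derive two finite-time bounds on all such clocks. The first involves the Shannon entropy of the record, and the second only the one-step recurrence of its labels. We then construct equilibrium dynamics that reach the resulting limit up to an additive constant. This determines the largest timing gain as a function of the number of labels and the Fano factor. The work is theoretical, and no recordings are reanalyzed.

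\section{Timing Information and Hidden Dynamics}
\label{sec:setup}

A hidden state $x$ performs an irreducible Markov jump process on a finite set $\mathcal{X}$ of any size. Silent jumps $x\to y$ have rates $k^0_{xy}$, with $k^0_{xy}>0$ if and only if $k^0_{yx}>0$. Visible jumps have rates $k^e_{xy}\ge0$ and emit a label $e\in\{1,\dots,M\}$. They may leave the state unchanged. With $p_t$ the distribution of $x$ and $k_B=1$, the silent jumps produce the entropy
\begin{equation}
 S_\tau=\int_0^\tau\!\sigma\,dt,\qquad
 \sigma=\sum_{x\ne y}p_t(x)k^0_{xy}\ln\frac{p_t(x)k^0_{xy}}{p_t(y)k^0_{yx}},
\end{equation}
which is at most the total entropy production.

As in Ref.~\cite{zheng2026order}, the observer holds either the sequence $\Sigma_\tau=(e_1,\dots,e_{n_\tau})$ or the counts $\bN_\tau=\{n_e\}$. A clock $\widehat\tau_\cO$ is a function of the record $\cO_\tau\in\{\bN_\tau,\Sigma_\tau\}$. Its precision obeys
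\begin{equation}
 J_\cO\equiv\frac{[\tau\partial_\tau\langle\widehat\tau_\cO\rangle]^2}{\Var[\widehat\tau_\cO]}
 \le\cI^\cO_\tau\equiv\langle(\Lambda^\cO_\tau)^2\rangle ,
 \label{eq:J}
\end{equation}
where $\Lambda^\cO_\tau=\tau\partial_\tau\ln P_\tau(\cO_\tau)$ is the score. A clock proportional to the score gives equality \cite{zheng2026kinetic}, so $\eta_*=\cI^\Sigma_\tau/\cI^{\bN}_\tau$ compares the best clocks of the two kinds.

In the stationary state $\pi$, let $\cA=\langle n_\tau\rangle/\tau>0$ be the event rate. We write $j_\cO$ for the long-time precision per event, $\cI^\cO_\tau/\langle n_\tau\rangle$ as $\tau\to\infty$. Our long-time upper bounds hold for the limit superior, and our lower bounds for the limit inferior.

We call a stationary model \emph{balanced} if its labels have a pairing $e\leftrightarrow\bar e$, possibly with $\bar e=e$, such that
\begin{equation}
 \sum_x\pi_xk^e_{xy}=\pi_y\sum_xk^{\bar e}_{yx}\quad\text{for all }e,y.
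 \label{eq:balanced}
\end{equation}
Two broad classes are balanced. In Markov-modulated Poisson processes, a common model of spike trains, emission does not change the state. Equation~\eqref{eq:balanced} then holds with $\bar e=e$, however strongly the hidden dynamics is driven. In \emph{equilibrium} models, $\pi_xk^0_{xy}=\pi_yk^0_{yx}$ and $\pi_xk^e_{xy}=\pi_yk^{\bar e}_{yx}$, so that also $\sigma=0$.

\section{Entropy and Recurrence Limit the Value of Order}
\label{sec:bounds}

Let $H$ denote Shannon entropy in nats.

\begin{theorem}
\label{thm:entropy}
For any initial distribution, any $\tau>0$, and $\cO\in\{\bN,\Sigma\}$,
\begin{equation}
 \cI^\cO_\tau\le\langle n_\tau\rangle+\tfrac12S_\tau+\tfrac12H(\cO_\tau).
 \label{eq:entropy}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:bounds}. Conditioned on the record, the hidden state is out of equilibrium even when the system as a whole is not. Its relaxation between events keeps time. The entropy produced in this relaxation exceeds $S_\tau$ by at most the entropy written into the record.

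The counts have $H(\bN_\tau)=O(\ln\tau)$, so at long times
\begin{equation}
 j_{\bN}\le1+\frac{\sigma}{2\cA}.
 \label{eq:counts}
\end{equation}
This has the form found in Ref.~\cite{buschmann2026} for linear combinations of time-symmetric counts, and it holds for nonlinear count clocks as well. The entropy of the sequence can instead grow linearly in time, by up to $\ln M$ per event.

Only part of this entropy is useful. To isolate it, let $R_{1,e}$ be the number of indices $k$ with $e_k=e$ and $e_{k+1}=\bar e$. For $\bar e=e$, this is the single-channel recurrence of Ref.~\cite{zheng2026order}. Define
\begin{equation}
 q_e=\frac{\langle n_e\rangle}{\langle n_\tau\rangle},\quad
 r_e=\frac{\langle R_{1,e}\rangle}{\langle n_e\rangle},\quad
 \mathcal{R}=\sum_eq_e\ln\frac{r_e}{q_e},
\end{equation}
omitting labels that never occur. Shuffling a long sequence from a balanced model gives $r_e=q_e$, so $\mathcal{R}$ measures the excess recurrence. Let $W_M=W((M-1)/\ee)$, where $W$ is the Lambert function, $W(a)\ee^{W(a)}=a$.

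\begin{theorem}
\label{thm:recurrence}
For a balanced model with $M\ge2$ and any $\tau>0$,
\begin{align}
 \cI^\Sigma_\tau\le{}&\langle n_\tau\rangle\left[1+\tfrac12\min\{\mathcal{R},W_M\}\right]+\tfrac12S_\tau\nonumber\\
 &+\tfrac12\ln\left[\ee M(1+\langle n_\tau\rangle)\right].
 \label{eq:recurrence}
\end{align}
\end{theorem}

The left side includes every statistic of the sequence, at every lag and of every order. The right side involves only neighboring labels. If these recur no more often than in a shuffled sequence, no sequence clock exceeds the ceiling of Eq.~\eqref{eq:counts}, whatever other structure the sequence has. Recurrence, identified empirically in Ref.~\cite{zheng2026order}, is therefore necessary for passing that ceiling.

All terms except $S_\tau$ can be measured. Any calibrated clock thus gives a lower bound on the hidden dissipation through Eqs.~\eqref{eq:J} and \eqref{eq:recurrence}.

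The bounds also limit the gain. The total count is a clock of precision $\langle n_\tau\rangle/F$, where $F=\Var[n_\tau]/\langle n_\tau\rangle$ is the Fano factor. For balanced models at long times, therefore,
\begin{equation}
 \eta_*\le F\left[1+\frac{\sigma}{2\cA}+\frac12\min\{\mathcal{R},W_M\}\right].
 \label{eq:gain}
\end{equation}
The factor $F$ is the most that order can recover from fluctuations of the total count. The bracket limits how far it can then exceed a Poisson clock of the same rate. The equilibrium model of Ref.~\cite{zheng2026kinetic} has four labels, for which the bracket is below $1.31$. Its exponentially large gain must come from $F$.

\section{Dynamics That Reach the Limit}
\label{sec:capacity}

Order can beat the Poisson level without any dissipation. Take $d$ independent two-state units, each flipping at rate $\gamma/2$. At the times of a unit-rate Poisson process, the system reports its configuration, so $M=2^d$. The model is at equilibrium with $F=1$, and Eq.~\eqref{eq:counts} gives $j_{\bN}=1$. Consider a clock that combines the event count linearly with the summed Hamming distance between successive labels. This is the displacement statistic $D_1$ of Ref.~\cite{zheng2026order}, and for $d=1$ it is equivalent to the recurrence statistic. Appendix~\ref{app:cycles} shows that its precision per event is $1/(1-\varrho^2)$, where
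\begin{equation}
 \varrho^2=\frac{1+2\gamma}{(1+\gamma)^2}\left[1+\frac{2(1+\gamma)^2}{\gamma d}\right]^{-1}.
 \label{eq:cube}
\end{equation}
For $\gamma=d^{-1/3}$, the precision grows as $d^{2/3}/3$. The gain is thus unbounded even at $F=1$, and the last term in Eq.~\eqref{eq:entropy} cannot be dropped.

We define the \emph{timing capacity} $C(M)$ as the supremum of $j_\Sigma$ over equilibrium models with $M$ labels. Similarly, $\eta_{\max}(M,F)$ is the supremum of the long-time gain $\eta_*$ over those with long-time Fano factor $F$. Equation~\eqref{eq:counts} forces $F\ge1$. The example, with $(d,\gamma)=(1,0.618)$ and $(12,0.5)$, and Theorem~\ref{thm:recurrence} give
\begin{equation}
 1.09<C(2)<1.14,\qquad 2.03<C(4096)<3.80 .
\end{equation}
For large $M$, the example falls short of the upper bound. The next result shows that the bound is nevertheless the true limit.

\begin{theorem}
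\label{thm:capacity}
For all sufficiently large $M$,
\begin{equation}
 \tfrac12\ln\frac{M}{\ln M}-23\le C(M)\le1+\tfrac12W_M .
 \label{eq:capacity}
\end{equation}
The same two bounds hold for $\eta_{\max}(M,F)/F$, for every $F\ge1$. The upper bounds hold for all $M\ge2$.
\end{theorem}

Since $W_M=\ln(M/\ln M)-1+o(1)$, the two sides differ by a bounded amount. The upper bounds are Eqs.~\eqref{eq:recurrence} and \eqref{eq:gain} with $\sigma=0$. The lower bounds are proved in Appendix~\ref{app:construction}.

The construction uses a particle that diffuses, with diffusion constant $s$, on a large surface of curvature $-1$. Its motion obeys detailed balance. Yet its distance from any earlier position grows at speed $s$, with variance $2s$ per unit time. This distance is a clock of precision $s/2$ per unit time. The particle emits events at unit rate, and each label is a hash of its position. There are roughly $s\,\ee^{s}$ plausible continuations of the path per event, so $M$ of this order suffices to recover the path from the ordered labels. Hence $s\approx\ln(M/\ln M)$. The counts cannot do the same, by Eq.~\eqref{eq:counts}.

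Dissipation can be added to this model. Running a driven ring beside it gives, for large $M$ and any prescribed $\sigma/\cA$,
\begin{equation}
 j_\Sigma\ge\frac{\sigma}{2\cA}+\tfrac12\ln\frac{M}{\ln M}-23
 \label{eq:joint}
\end{equation}
(Appendix~\ref{app:cycles}). Neither coefficient $\frac12$ in Eq.~\eqref{eq:entropy} can therefore be lowered, and a Poisson process shows the same for the coefficient of $\langle n_\tau\rangle$. In the best designs, one nat of sequence entropy buys as much precision as one $k_B$ of dissipation.

\section{Discussion and Conclusions}
\label{sec:discussion}

Event order can help a clock in two ways. It can undo fluctuations of the event rate, which is worth up to a factor $F$. It can also track the relaxation of the hidden state, which at equilibrium is worth up to $\frac12\ln(M/\ln M)+O(1)$. Theorem~\ref{thm:capacity} shows that both factors can be realized together. This settles the design question of Refs.~\cite{zheng2026order,zheng2026kinetic} for equilibrium hidden dynamics, up to an additive constant. At equilibrium, the law of the sequence is invariant under time reversal at every duration, and hence so is its score. The whole capacity is therefore carried by time-symmetric statistics, of which the recurrence in Ref.~\cite{zheng2026order} is one example.

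The recorded cultures lie far below these limits. The electrode statistics reported in Ref.~\cite{zheng2026order} imply at least about $680$ and $885$ events per $1.6\,\mathrm{s}$ window. The reported precisions, $73.34$ and $105.95$, then amount to at most about $0.12$ per event. Those clocks are still below the Poisson level, and they certify no dissipation through our bounds.

Our results assume hidden Markov dynamics with reversible silent links. When all transitions are resolved, the Markov clock uncertainty relation \cite{macieszczak2024,prech2025} is tighter at long times. The construction behind Theorem~\ref{thm:capacity} is an existence proof that needs a very large alphabet, and its constant is not optimized. What is the exact capacity for small $M$? Does any biological network pass the Poisson level by using order? Both questions remain open.

\section{Data availability}

No data were generated, and no simulations were performed.

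\appendix

\section{Derivation of the Precision Bounds}
\label{app:bounds}

\subsection{Entropy bound}

The pair $(x,o)$ of hidden state and record is a Markov process, with bounded generator $\mathcal{L}$ and law $P_t(x,o)$. A visible jump sends $o$ to $o\cdot e$, by appending $e$ or by incrementing $n_e$. In both cases the map $o\mapsto o\cdot e$ is injective.

We first apply to this process the uncertainty relation for mixed reversible and one-way transitions \cite{pal2021}, in its form for arbitrary initial states \cite{liu2020,nishiyama2025}. We give a short martingale derivation, in the spirit of Ref.~\cite{dieball2023}. For a bounded function $f(o)$, put $u_t=\ee^{(\tau-t)\mathcal{L}}f$. For each jump of the pair, let $\phi$ be its probability flux at time $t$ and $\delta u$ the change of $u_t$. Then
\begin{align}
 \partial_\tau\langle f\rangle&=\sum_{\rm jumps}\phi\,\delta u\quad\text{for every }t\in[0,\tau],\\
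 \Var[f]&\ge\int_0^\tau dt\sum_{\rm jumps}\phi\,(\delta u)^2 .
\end{align}
The first line holds because $\mathcal{L}$ commutes with its semigroup. The second holds because $u_t(x_t,o_t)$ is a martingale that ends at $f$.

Integrate the first line over $t$, and pair each silent jump with its reverse, whose flux we call $\phi'$. The Cauchy--Schwarz inequality, together with $(\phi-\phi')^2/(\phi+\phi')\le\frac12(\phi-\phi')\ln(\phi/\phi')$, gives
\begin{equation}
 [\tau\partial_\tau\langle f\rangle]^2\le\Var[f]\left(\langle n_\tau\rangle+\frac12\int_0^\tau\tilde\sigma\,dt\right),
 \label{eq:CS}
\end{equation}
where
\begin{equation}
 \tilde\sigma=\sum_{o}\sum_{x\ne y}P_t(x,o)k^0_{xy}\ln\frac{P_t(x,o)k^0_{xy}}{P_t(y,o)k^0_{yx}} .
\end{equation}
Choose $f=\Lambda^\cO_\tau\mathbf{1}_A$ for a finite set $A$ of records. Then $\tau\partial_\tau\langle f\rangle=\langle f^2\rangle\ge\Var[f]$. Letting $A$ exhaust the records shows that $\cI^\cO_\tau$ is at most the bracket in Eq.~\eqref{eq:CS}.

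We bound $\tilde\sigma$ by an entropy balance of the kind used for information reservoirs \cite{mandal2012,barato2014} and information flows \cite{horowitz2014}. The conditional entropy $G(t)=H(o_t|x_t)$ obeys $\dot G=-\sum\dot P_t(x,o)\ln P_t(o|x)$. Inserting the master equation gives
\begin{align}
 \dot G&=\tilde\sigma-\sigma+\Omega,\label{eq:balance}\\
 \Omega&=\sum_{e,x,y}p_t(x)k^e_{xy}\sum_oP_t(o|x)\ln\frac{P_t(o|x)}{P_t(o\cdot e|y)} .
\end{align}
Termwise differentiation is allowed for $t>0$. Indeed, a reachable pair with $n$ events is reached in at most $(n+1)|\mathcal{X}|$ jumps. Hence $|\ln P_t|=O[(n+1)\ln(n+2)]$ locally uniformly in $t$, while $n_t$ is dominated by a Poisson variable.

By injectivity, $\ell_t(e|y)\equiv\sum_oP_t(o\cdot e|y)\le1$. The log-sum inequality therefore yields
\begin{equation}
 \Omega\ge-\sum_{e,x,y}p_t(x)k^e_{xy}\ln\ell_t(e|y)\ge0 .
 \label{eq:Omega}
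\end{equation}
Integrate Eq.~\eqref{eq:balance} from $t_0>0$, use $G(t_0)\ge0$ and $G(\tau)\le H(\cO_\tau)$, and let $t_0\to0$. We obtain
\begin{equation}
 \cI^\cO_\tau\le\langle n_\tau\rangle+\frac12\left[S_\tau+H(\cO_\tau)-\int_0^\tau\Omega\,dt\right],
 \label{eq:master}
\end{equation}
which proves Theorem~\ref{thm:entropy}. If the boundary states are also retained, the same proof applies with $x_0$ included in $o$ and $f$ depending on $x_\tau$. The bound then grows by at most $\frac12\ln|\mathcal{X}|$.

A nonnegative integer variable of mean $a$ has entropy at most $\ln[\ee(1+a)]$. Thus $H(\bN_\tau)\le M\ln[\ee(1+\langle n_\tau\rangle)]$, and Eq.~\eqref{eq:counts} follows.

\subsection{Recurrence bound}

For $\cO=\Sigma$, the quantity $\ell_t(e|y)$ is the probability that the latest label is $e$, given $x_t=y$. By Eq.~\eqref{eq:balanced}, its weight in Eq.~\eqref{eq:Omega} equals $\pi_y\sum_xk^{\bar e}_{yx}$, the flux of $\bar e$ events out of $y$. Summed over $y$ and integrated over $t$, this weight has total mass $\langle n_e\rangle$. The integral of $\ell_t(e|y)$ against it is the mean number of $\bar e$ events directly preceded by $e$, which is $\langle R_{1,e}\rangle$. Jensen's inequality, used twice, gives
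\begin{equation}
 \int_0^\tau\Omega\,dt\ge-\langle n_\tau\rangle\sum_eq_e\ln r_e\ge-\langle n_\tau\rangle\ln r,
 \label{eq:loss}
\end{equation}
where $r=\sum_eq_er_e\in(0,1)$.

An entropy is at most the cross-entropy with any trial law. Drawing $n_\tau$ from its true law and the labels independently from $q_e$ gives
\begin{equation}
 H(\Sigma_\tau)\le H(n_\tau)-\langle n_\tau\rangle\sum_eq_e\ln q_e .
\end{equation}
With Eqs.~\eqref{eq:master} and \eqref{eq:loss}, this proves Eq.~\eqref{eq:recurrence} with $\mathcal{R}$.

Alternatively, draw the first label uniformly. Let each later label be the partner of its predecessor with probability $r$, and uniform over the other $M-1$ labels otherwise. This gives
\begin{align}
 H(\Sigma_\tau)+\langle n_\tau\rangle\ln r\le{}&H(n_\tau)+\ln M\nonumber\\
 &+\langle n_\tau\rangle(1-r)\ln\frac{(M-1)r}{1-r}.
\end{align}
With $a=(1-r)/r$, the coefficient of $\langle n_\tau\rangle$ on the right is $\frac{a}{1+a}\ln\frac{M-1}{a}$. It is largest when $\ln[(M-1)/a]=1+a$, where it equals $a=W_M$. This completes the proof of Theorem~\ref{thm:recurrence}.

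\section{Clocks Built from Independent Cycles}
\label{app:cycles}

Suppose that a stationary record splits into cycles, whose durations $T$ and readings $f$ form independent, identically distributed pairs with finite moments. Let the clock add the readings of all complete cycles in the window. Its mean is $\E[f\,(\tau-T)_+]/\E T$, whose slope tends to $v=\E f/\E T$. By the renewal-reward theorem \cite{smith1955}, its variance is asymptotic to $\tau\,\E(f-vT)^2/\E T$. Hence
\begin{equation}
 \lim_{\tau\to\infty}\frac{J}{\tau}=\frac{v^2\,\E T}{\E(f-vT)^2}.
 \label{eq:renewal}
\end{equation}

For the $d$ two-state units, take each waiting time as a cycle. Let $Y$ be one minus $2/d$ times the Hamming distance between its two end labels. By symmetry, the pairs $(T,Y)$ are independent and identically distributed. They satisfy $\E[Y|T]=\ee^{-\gamma T}$ and $\Var[Y|T]=(1-\ee^{-2\gamma T})/d$. Therefore $\Cov(T,Y)=-\gamma/(1+\gamma)^2$ and
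\begin{equation}
 \Var[Y]=\frac{\gamma^2}{(1+2\gamma)(1+\gamma)^2}+\frac{2\gamma}{d(1+2\gamma)} .
\end{equation}
Let $f$ be the linear regression of $T$ on $Y$. Then $v=1$ and $\E(f-T)^2=1-\varrho^2$, where the squared correlation $\varrho^2$ is Eq.~\eqref{eq:cube}.

For Eq.~\eqref{eq:joint}, take a ring of $K$ sites with hopping rates $k_\pm$ \cite{barato2016}, and make one bond visible with two labels. The net count across this bond differs from the displacement divided by $K$ by a bounded amount. Its precision per unit time is thus $(k_+-k_-)^2/(k_++k_-)$. The event rate is $(k_++k_-)/K$, and $\sigma=(1-1/K)(k_+-k_-)\ln(k_+/k_-)$. Let $K\to\infty$, and then $k_+/k_-\to1$ at fixed $\sigma$. The event rate vanishes and the precision per unit time tends to $\sigma/2$. Precisions of independent clocks add when each is weighted by its slope divided by its variance. Combining the ring with the model of Appendix~\ref{app:construction} gives Eq.~\eqref{eq:joint}.

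\section{Construction Attaining the Capacity}
\label{app:construction}

Set $Q=M-3$ and $s=\lfloor\ln(M/\ln M)\rfloor-43$. For large $M$,
\begin{equation}
 \ln Q\ge s+\ln s+42 .
 \label{eq:Q}
\end{equation}
We build an equilibrium model with $Q+1$ labels, Poisson event times, and $j_\Sigma\ge s/2-o(1)$. This gives Eq.~\eqref{eq:capacity}. The two spare labels are used for the ring or for $F>1$. Below, $s$ is large, $c$ denotes constants independent of $s$, and
\begin{gather}
 L=s+6,\quad m=s^3,\quad B=s^{30},\nonumber\\
 n_0=s^{32},\quad n_1=s^{51},\quad\gamma=s^{-50}.
\end{gather}

\subsection{Model}

There is a constant $c_0>0$ such that, for every large genus $\mathsf g$, some closed hyperbolic surface of that genus has no noncontractible loop shorter than $c_0\ln\mathsf g$ \cite{buser1994,katz2024}. Its area is $4\pi(\mathsf g-1)$. We can thus choose a surface $Z$ with no such loop shorter than $4sB$ and with $\ln\operatorname{area}(Z)\le csB$. If two points have lifts to the hyperbolic plane at distance at most $2sB$, that distance equals their distance $d$ on $Z$.

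Let $\mathcal{Y}\subset Z$ be a maximal set of points at mutual distances at least $1$. Assign each $z\in Z$ to its nearest point $y(z)\in\mathcal{Y}$, which lies at distance less than $1$. The discs of radius $1/2$ around $\mathcal{Y}$ are disjoint, and each has area above $0.8$. A disc of radius $a$ has area at most $\pi\ee^a$. Hence at most $\ee^{a+2}$ points of $\mathcal{Y}$ lie within distance $a$ of any point, and $\ln|\mathcal{Y}|\le cs^{31}$.

The state $z$ performs Brownian motion on $Z$ with generator $s\Delta$. At rate $1$, it emits the label $g(y(z))$, where $g:\mathcal{Y}\to\{1,\dots,Q\}$ is a table fixed below. At rate $\gamma$, it emits a label $\star$ and is redrawn uniformly. Each of these moves obeys detailed balance with $\bar e=e$, and the event times are Poissonian with rate $1+\gamma$. We pass to a finite state space in Appendix~\ref{app:finite}.

The $\star$ events divide the record into independent cycles. In one cycle, of duration $T$, let $t_1<\dots<t_n$ be the emission times, with $z_k=z(t_k)$ and $y_k=y(z_k)$. We continue the motion and the emission times beyond $T$ without resetting, so that these are defined for all $k$.

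We use two standard facts about the lifted motion. First, if $\rho$ is the distance from a fixed point, then $\psi=2\ln\cosh(\rho/2)$ satisfies $\Delta\psi=1$, $|\nabla\psi|\le1$, and $0\le\rho-\psi\le2$. By It\^o's formula, the distance traveled in time $t$ is
\begin{equation}
 \rho(t)=st+\mu(t)+\theta(t),\qquad0\le\theta\le2,
 \label{eq:radial}
\end{equation}
where $\mu$ is a continuous martingale with quadratic variation at most $2st$. Second, in the half-plane model, $b=-\ln\operatorname{Im}z$ satisfies $\Delta b=|\nabla b|=1$. Thus $b$ is $1$-Lipschitz, and it moves as a Brownian motion with drift $s$ and variance rate $2s$.

\subsection{Typical paths}

Let $\rho_k$ be the lifted distance from $z_k$ to $z_{k+1}$, and $\beta_k$ the corresponding increment of $b$. Each of these sequences is independent and identically distributed.

\begin{lemma}
\label{lem:typical}
Except with probability $c\,\ee^{-s/9}$, the following hold.
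(a) $n\le n_1$.
(b) Any $m$ consecutive terms $\rho_k+3$, starting at an index $k\le n_1$, sum to at most $Lm$.
(c) For $l\in\{m,n_0\}$, any $l$ consecutive points among $y_1,\dots,y_{n_1}$ take at least $l(1-31/s)$ distinct values.
\end{lemma}

\begin{proof}
For (a), $\Prob(n>n_1)=(1+\gamma)^{-n_1-1}\le\ee^{-s/2}$.

For (b), Eq.~\eqref{eq:radial} gives $\E\ee^{\lambda\rho_k}\le\ee^{2\lambda}/[1-s\lambda(1+\lambda)]$. Take $\lambda=1/(4s^2)$. By the Chernoff bound, a given window fails with probability at most $\exp[m(-\lambda+2s^2\lambda^2)]=\ee^{-s/8}$. There are $n_1$ windows.

For (c), note that $\E\ee^{-\beta_k/2}=(1+s/4)^{-1}$, so
\begin{equation}
 \Prob(\beta_1+\dots+\beta_i<a)\le\ee^{a/2}(4/s)^i .
 \label{eq:lower}
\end{equation}
We first exclude returns $y_k=y_i$ with $i+m\le k\le n_1$. Condition on the path up to $t_{k-m}$. The lifted displacement over the next $m$ steps has a uniformly random direction. Its length lies in $[s,Lm]$ except with probability $c\,\ee^{-s/8}$, by Eq.~\eqref{eq:lower} and the bound for (b). At most one lift of $y_i$ lies within distance $Lm+1$ of the starting point. A unit disc covers a fraction at most $c\,\ee^{-s}$ of a circle of radius at least $s$. Each such return therefore has probability at most $c\,\ee^{-s/8}$, and there are fewer than $n_1^2$ pairs.

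Now mark the first index of a window. Successively mark the next index at which $b$ exceeds its value at the last mark by at least $2$. Marked indices fewer than $m$ apart are at distance at least $2$ on $Z$, by (b), so their points $y_k$ differ. Marked indices farther apart have different points by the preceding paragraph. The numbers $X_i$ of indices skipped between marks are independent and identically distributed. Equation~\eqref{eq:lower} gives $\Prob(X_1\ge i)\le\ee(4/s)^i$, and hence $\E\ee^{X_1}\le1+30/s$. Thus $X_1+\dots+X_l\le31l/s$ except with probability $\ee^{-l/s}\le\ee^{-s^2}$. A union bound over the windows proves (c).
\end{proof}

\subsection{Recovering the path from its labels}

We choose the table by random binning, as in source coding \cite{cover1975}. The decoding is analogous to that of tree codes \cite{schulman1996}.

Call a sequence in $\mathcal{Y}$ \emph{admissible} if the rounded step lengths $\lceil d(y'_k,y'_{k+1})\rceil$ sum to at most $Lm$ over any $m$ or fewer consecutive steps. By Lemma~\ref{lem:typical}(b), a typical path is admissible. Summing over the rounded lengths shows that the number of admissible $m$-step paths from a given point is at most
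\begin{equation}
 \binom{Lm+m}{m}\ee^{(L+2)m}\le\Gamma^m,\quad\Gamma=(L+1)\ee^{L+3}.
\end{equation}
Since $\ln\Gamma=s+\ln s+9+o(1)$, Eq.~\eqref{eq:Q} gives
\begin{equation}
 \Gamma\,Q^{-(1-31/s)}\le\ee^{-1}.
 \label{eq:union}
\end{equation}

\begin{lemma}
\label{lem:decode}
There is a table $g$ such that, except with probability $\ee^{-s/10}$, the properties in Lemma~\ref{lem:typical} hold together with the following. If $n>n_0$, every admissible sequence $\hat y_1,\dots,\hat y_n$ with the observed labels satisfies $d(\hat y_k,y_k)\le2Lm$ for all $k$.
\end{lemma}

\begin{proof}
Draw the entries of $g$ independently and uniformly. Condition on a typical path, and put $V=\{y_1,\dots,y_n\}$. Except with probability $n_1^2/Q$, the table is injective on $V$. Condition also on such values of $g$ on $V$.

Call a candidate sequence \emph{false} on a window if $y'_k\ne y_k$ and $g(y'_k)=g(y_k)$ throughout that window. By injectivity, its points there lie outside $V$, where the table is still random. For a window of length $l\in\{m,n_0\}$, the true labels take at least $l(1-31/s)$ distinct values. A false candidate must have at least that many distinct points. A given candidate is therefore false with probability at most $Q^{-l(1-31/s)}$.

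By Eq.~\eqref{eq:union}, some admissible sequence is false on the first $n_0$ indices with probability at most $|\mathcal{Y}|\ee^{-n_0}\le\ee^{-s}$. Similarly, consider admissible paths that leave a true point $y_i$, forward or backward. One of them is false on the next $m$ indices with probability at most $2n_1\ee^{-m}$.

Outside these events, $\hat y$ agrees with $y$ at some index, and every index lies within $m$ steps of an agreement. Both sequences are admissible, so $d(\hat y_k,y_k)\le2Lm$. The failure probability averaged over tables is at most $c\,\ee^{-s/9}$, and some table does at least as well.
\end{proof}

\subsection{Precision of the clock}

Fix this table. If $n\le n_0$, or if no admissible sequence has the observed labels, set the reading of the cycle to $f=0$. Otherwise choose one such sequence $\hat y$ by a fixed rule. With $k_i=\min(1+iB,n)$ and $K=\lceil(n-1)/B\rceil$, set
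\begin{equation}
 f=\frac1s\sum_{i=1}^{K}d(\hat y_{k_{i-1}},\hat y_{k_i}).
\end{equation}
The reading uses only the ordered labels, and admissibility gives $0\le f\le4n$.

Apply Eq.~\eqref{eq:radial} to each interval $[t_{k_{i-1}},t_{k_i}]$. Let $\xi$ be the sum of the martingale terms divided by $s$, with $\xi=0$ if $n\le n_0$. Given the event times, these terms are independent and centered. Hence
\begin{equation}
 \E\xi=0,\qquad\E\xi^2\le2\,\E T/s=2s^{49}.
\end{equation}
Write $f=T+\xi+\zeta$. We bound $\E\zeta^2$ in three cases. We use that, given $n$, the $n+1$ waiting times of the cycle are independent exponentials of rate $1+\gamma$.

(i) Suppose that $n>n_0$ and the conclusions of Lemma~\ref{lem:decode} hold. Each lifted displacement between checkpoints is at most $LB\le2sB$, so it equals the distance on $Z$. It differs from the decoded distance by at most $4Lm+2$. Thus $|\zeta|\le cmK+t_1+(T-t_n)$, which contributes at most $c[m/(\gamma B)]^2=cs^{46}$.

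(ii) If $n\le n_0$, then $\zeta=-T$. The contribution is at most $\sum_{n\le n_0}\gamma(n+1)(n+2)\le cs^{46}$.

(iii) The remaining event has probability at most $\ee^{-s/10}$. The fourth moments of $f$, $T$, and $\xi$ are at most $c\gamma^{-4}$. By the Cauchy--Schwarz inequality, the contribution is at most $cs^{100}\ee^{-s/20}$.

Altogether, $\E\zeta^2\le cs^{46}$. It follows that $v=\gamma\,\E f=1+O(s^{-27})$ and
\begin{equation}
 [\E(f-vT)^2]^{1/2}\le\sqrt2\,s^{49/2}+cs^{23}.
\end{equation}
Equation~\eqref{eq:renewal}, with $\E T=s^{50}$ and $\cA=1+\gamma$, now gives
\begin{equation}
 \lim_{\tau\to\infty}\frac{J_\Sigma}{\langle n_\tau\rangle}\ge\frac s2-\frac{c}{\sqrt s}.
 \label{eq:achieved}
\end{equation}

\subsection{Finite state space}
\label{app:finite}

Take a finite partition of $Z$ that refines the cells of $y(z)$, and let $\Pi$ average over its parts. For $\delta>0$, the operator $\mathcal{L}'=(\Pi\,\ee^{\delta s\Delta}\Pi-1)/\delta$ generates a finite Markov chain on the parts. It is reversible with respect to area. Use it for the silent dynamics, keeping the emissions, the resets, and the reading $f$.

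Let the mesh of the partition tend to zero, and then let $\delta\to0$. The operators $\ee^{t\mathcal{L}'}$ are contractions on $L^2(Z)$ that converge strongly to $\ee^{ts\Delta}$. Given the event times, the probability of $(y_1,\dots,y_n)$ is a matrix element of a finite product of these operators and cell indicators, so it converges. The law of the event times is unchanged, and $0\le f\le4n$. By dominated convergence, $\E f$, $\E f^2$, and $\E[fT]$ converge. Some finite equilibrium model therefore satisfies Eq.~\eqref{eq:achieved} with a larger $c$.

This model has $F=1$, and hence $j_{\bN}=1$ by Eq.~\eqref{eq:counts}. Theorem~\ref{thm:capacity} is proved for $C(M)$ and for $F=1$.

\subsection{Arbitrary Fano factor}

Fix the finite model, with event rate $\cA_0$, and let $J_0$ be the long-time precision per unit time of its clock. Add a variable $\chi=\pm1$ that flips at rate $\kappa$ and emits its new value as a label. Multiply all rates of the original model by $1+\epsilon\chi$. The enlarged model is at equilibrium and has $M$ labels. The original model runs for an internal time $u=\int_0^\tau(1+\epsilon\chi)\,dt$, whose variance is asymptotic to $\epsilon^2\tau/\kappa$. Therefore
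\begin{equation}
 F=1+\frac{\cA_0^2\epsilon^2}{\kappa(\cA_0+\kappa)} .
\end{equation}
Given $F>1$, we fix $\epsilon$ by this relation and let $\kappa\to0$, so that $\epsilon\to0$.

The sequence reveals $\chi$ between flips. For each interval between flips, add the readings of the cycles contained in it and divide by $v(1+\epsilon\chi)$. Different intervals give independent results. The error in the estimated length of an interval has mean $O(1)$ and mean square $[1+o(1)]/(J_0\kappa)$. Equation~\eqref{eq:renewal}, applied to pairs of intervals, gives the precision $J_0[1+o(1)]$ per unit time.

For the counts, we split the score as in Stam's inequality \cite{stam1959}. The counts are a function of $\omega=(\chi_0,k)$, where $k$ is the number of flips, and of the original counts $\bN^0$ at internal time $u=\tau U$. Given $\omega$, the fraction of time spent at $\chi_0$ follows a beta law with parameters $a=\lceil(k+1)/2\rceil$ and $a'=\lfloor(k+1)/2\rfloor$. The density $p(U|\omega)$ is thus independent of $\tau$. The score of $(\omega,\bN^0)$ is
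\begin{equation}
 k-\kappa\tau+\E[\Lambda_1|\omega,\bN^0],\qquad\Lambda_1=u\,\partial_u\ln P_u(\bN^0).
\end{equation}
For $k\ge5$, integration by parts in $U$ lets us replace $\Lambda_1$ by $\Lambda_2=-\partial_U(Up)/p$, and so by $(1-\alpha)\Lambda_1+\alpha\Lambda_2$ for any $\alpha$. For $k<5$, which has exponentially small probability, we keep $\Lambda_1$. The terms $k-\kappa\tau$, $\Lambda_1$, and $\Lambda_2$ are orthogonal.

Theorem~\ref{thm:entropy} gives $\E\Lambda_1^2\le\cA_0\tau+o(\tau)$. The beta law has location Fisher information $(a+a'-1)(a+a'-2)[(a-2)^{-1}+(a'-2)^{-1}]\sim4k$. Hence $\E\Lambda_2^2\le(1+\epsilon)^2\kappa\tau/\epsilon^2+o(\tau)$. Optimizing over $\alpha$ yields
\begin{equation}
 \limsup_{\tau\to\infty}\frac{\cI^{\bN}_\tau}{\tau}\le\kappa+\left[\frac1{\cA_0}+\frac{\epsilon^2}{(1+\epsilon)^2\kappa}\right]^{-1},
\end{equation}
which tends to $\cA_0/F$ as $\kappa\to0$. Thus $\eta_{\max}(M,F)\ge FJ_0/\cA_0$. Together with Eq.~\eqref{eq:achieved}, this completes the proof of Theorem~\ref{thm:capacity}.

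\end{document}
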